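# Concentration on Kepler ellipses for nonlinear Schrödinger–Poisson systems with radial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct exact standing waves of three-dimensional Schrödinger–Poisson systems with radial potentials that concentrate on Kepler ellipses in the semiclassical limit. For a nucleus of positive radius, every ellipse that avoids the nucleus occurs, although no eigenfunctions of the linear equation concentrate on a noncircular one. For a point nucleus, the eccentricity is selected by a radial weight. This answers the Schrödinger–Poisson case of a question of Bonheure, Di Cosmo and Mercuri.

## 1. Introduction

We study the system
$$
\begin{cases}
-\varepsilon^2\Delta u+V(x)u+\rho(x)\phi u=K(x)|u|^{p-1}u+\omega u, & x\in\mathbb R^3,\\
-\Delta\phi=\rho(x)u^2,
\end{cases}\tag{1.1}
$$
as $\varepsilon\to0$, at energies $\omega$ equal or close to $0$. A solution is a real function $u\in H^2(\mathbb R^3)\setminus\{0\}$, with $\phi=(4\pi|x|)^{-1}*\rho u^2$. Bonheure, Di Cosmo and Mercuri [4] found solutions concentrating on a circle. They asked in [4, §5.3] whether radial potentials also allow solutions concentrating on Kepler orbits. We show that they do.

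Write
$$V(x)=1-\frac2{|x|}+W(|x|).$$
A *Kepler ellipse* is an ellipse $\Gamma$ with a focus at the origin and semi-major axis $1$. Other sizes and nuclear charges reduce to this case by scaling. The equation $\ddot x=-x/|x|^3$ describes $\Gamma$ in time $2\pi$, with speed $s(x)=(2/|x|-1)^{1/2}$. The distribution of the position over a period is
$$\kappa_\Gamma=\frac{1}{2\pi s}\,\mathcal H^1|_\Gamma .$$
We say that $u_\varepsilon$ *concentrates on* $\Gamma$ if $u_\varepsilon^2\,dx/\int u_\varepsilon^2$ converges weakly to $\kappa_\Gamma$. The simplest form of our result is the following.

**Theorem 1.** *Let $p>3$ and $\rho=K=1$. Let $W\in C(0,\infty)$ satisfy $0\le W(r)\le C(1+1/r)$ and $W\not\equiv0$. Let $\Gamma$ be any noncircular Kepler ellipse near which $W(|x|)$ vanishes. Then, for every small $\varepsilon$, system (1.1) has a solution $u_\varepsilon$ with $\omega=O(\varepsilon)$, and $u_\varepsilon$ concentrates on $\Gamma$.*

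*In contrast, no sequence of eigenfunctions of $-\varepsilon^2\Delta+V$ with eigenvalues tending to $0$ concentrates on $\Gamma$.*

For a uniformly charged nucleus of radius $R<1$, this gives every eccentricity in $(0,1-R)$. If $W$ is a smooth bump supported in $r>2$, however small, the classical motion at energy $0$ is exactly Keplerian, and one potential gives every eccentricity in $(0,1)$. In both examples one can take $\omega=0$, as in [4], along a sequence $\varepsilon_n\sim1/n$.

The question comes from the correspondence principle. The linear hydrogen atom has eigenfunctions localized on ellipses [6, 12, 16], and Lohr [8, 9] has described its semiclassical measures. Those states rely on the degeneracy of the hydrogen levels and on superposition.

For nonlinear equations, the constructions of [3, 4, 5, 10] give concentration on spheres and curves in the classically forbidden region $V>0$. The limit sets there are governed by weighted curvature equations depending on $p$. Approximate nonlinear solutions have been built near elliptic closed geodesics [1] and, for the Hartree operator, near a circle by Pereskokov [14]. Radial bifurcation from hydrogen levels is treated in [11]. We know of no earlier exact solutions concentrating on a noncircular Kepler orbit.

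The general setting is as follows.

### 1.1. The potentials

The function $W\in C(0,\infty)$ satisfies $|W(r)|\le C(1+1/r)$, and $\liminf_{|x|\to\infty}V>0$. Either $W\ge0$ or $W\le0$. Except in §5.1, $W\not\equiv0$. The weight $\rho\ge0$ is radial, bounded and continuous.

### 1.2. The nonlinearity

We take $3<p<\infty$, and $K$ radial and bounded. The function $K$ may change sign or vanish, so the Hartree equation is included.

### 1.3. The barrier condition

An ellipse of eccentricity $e$ has angular momentum $\sqrt{1-e^2}$ and sweeps the radii $[1-e,1+e]$. We call $e\in[0,1)$ *admissible* if $W=0$ near $[1-e,1+e]$ and
$$V(r)+\frac{1-e^2}{r^2}>0\qquad\text{for } r\notin[1-e,1+e].$$
The inequality is automatic when $W\geq0$. The admissible values form an interval $[0,\bar e)$, which we assume nonempty.

Let $(r_-,r_+)$ be the component of $(0,\infty)\setminus\operatorname{supp}W$ containing $1$, and put
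$$Q_e(r)=\frac{(r-1)^2-e^2}{r^2},\qquad I(e)=\min\Big\{\int_{r_-}^{1-e}\sqrt{Q_e},\ \int_{1+e}^{r_+}\sqrt{Q_e}\Big\}.$$
Since $W\not\equiv0$, the tunnelling action $I$ is finite, positive, continuous and strictly decreasing on $[0,\bar e)$.

### 1.4. The auxiliary potential

For a Kepler ellipse $\Gamma$ of eccentricity $e$, set
$$\mathcal M(e)=\int\frac{\rho^2}{2\pi s}\,d\kappa_\Gamma=\frac1{4\pi^2}\int_0^{2\pi}\big[\rho(1-e\cos t)\big]^2\,\frac{(1-e\cos t)^2}{\sqrt{1-e^2\cos^2t}}\,dt .$$
This function is continuous. If $\rho=1$, the term odd in $\cos t$ drops out, and $\mathcal M$ is strictly increasing.

**Theorem 2.** *Assume §§1.1–1.3. Let $e_*\in(0,\bar e)$ satisfy $\mathcal M(e)<\mathcal M(e_*)$ for $0\le e<e_*$, and let $\Gamma$ be a Kepler ellipse of eccentricity $e_*$. For every small $\varepsilon$, system (1.1) has a solution $u_\varepsilon$ with $\omega=O(\varepsilon)$, such that $u_\varepsilon$ concentrates on $\Gamma$ and*
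$$\varepsilon\log\|u_\varepsilon\|_{L^2}\to-I(e_*),\qquad \frac{4\pi\int|\nabla\phi_\varepsilon|^2}{\|u_\varepsilon\|_{L^2}^4\log(1/\varepsilon)}\to\mathcal M(e_*).\tag{1.2}$$
*Suppose in addition that*
$$V\in C^1(0,\infty),\quad\text{the zeros of $V$ are simple},\quad \liminf_{r\to0}|V(r)|>0.\tag{R}$$
*Then such solutions exist with $\omega=0$ along a sequence $\varepsilon_n$ with $n\varepsilon_n\to1$.*

The solutions are exponentially small, and their size selects the eccentricity. The term $W$ splits a hydrogen level into sublevels, shifted by about $\exp(-2I(e)/\varepsilon)$. A self-interaction of strength $\exp(-2I(e_*)/\varepsilon)$ mixes the sublevels with $e<e_*$ and leaves out the others. Among the mixed states, the Coulomb energy is largest for those that lie on a single ellipse of eccentricity $e_*$.

Section 2 computes the splitting. Section 3 gives sharp asymptotics of the Coulomb energy, which replace any nondegeneracy assumption on a limit profile. Section 4 proves Theorems 1 and 2. Section 5 treats the point nucleus and lists the cases left open.

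We use the following notation.

- $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2$, and $\Lambda=\log(1/\varepsilon)$.
- $D(f,g)=\iint\rho(x)f(x)\rho(y)g(y)|x-y|^{-1}dx\,dy$.
- $P=-\varepsilon^2\Delta+V$, with domain $H^2$, and $P^0$ is the same operator with $W=0$.
- The positive constants $c,C$ are independent of $\varepsilon$. Limits are taken along sequences $\varepsilon\to0$, and we pass to subsequences freely.

## 2. The spectrum of the linear problem

Hardy's inequality gives
$$\varepsilon^2\|\nabla v\|+\varepsilon^4\|v\|_{H^2}\le C(\|Pv\|+\|v\|),\qquad \int\frac{v(y)^2}{|x-y|}\,dy\le2\|v\|\|\nabla v\|.\tag{2.1}$$
If $v$ is real and $F=(P-\omega)v$, integration by parts gives
$$\int\zeta\big(\varepsilon^2|\nabla v|^2+(V-\omega)v^2\big)=\frac{\varepsilon^2}2\int v^2\Delta\zeta+\int\zeta Fv,\tag{2.2}$$
$$\varepsilon^2\int\partial_i\Xi_j\,\partial_iv\,\partial_jv=\int v^2\Big(\frac12\Xi\cdot\nabla V+\frac{\varepsilon^2}4\Delta\operatorname{div}\Xi\Big)+\int F\Big(\Xi\cdot\nabla v+\frac v2\operatorname{div}\Xi\Big).\tag{2.3}$$
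Here $\zeta$ is smooth and constant near infinity, and $\Xi$ is a smooth vector field with compact support in a region where $V$ is $C^1$.

On spherical harmonics of degree $\ell$, the operator $P$ acts as
$$P_\ell=-\varepsilon^2\partial_r^2+\varepsilon^2\ell(\ell+1)r^{-2}+V\quad\text{in }L^2(0,\infty).$$
The eigenvalues of $P_\ell^0$ are simple and equal to $1-(\varepsilon k)^{-2}$, $k>\ell$. We take integers $n$ with $\varepsilon n\to1$ and put
$$\omega^0=1-(\varepsilon n)^{-2},\qquad e_\ell=\sqrt{1-(\ell/n)^2}\quad(\ell<n).$$
The neighbouring hydrogen levels are at distance $(2+o(1))\varepsilon$ from $\omega^0$. Fix an admissible $e_1>0$, and let $b_1=\sqrt{1-e_1^2}$.

### 2.1. Splitting of a hydrogen level

Exponentially small shifts caused by a perturbation in a forbidden region are classical [15, 17]. We need their dependence on $\ell$, so we include the proofs.

**Lemma 2.1.** *Let $\varepsilon\ell\ge b_1$, and let $g$ be a normalized eigenfunction of $P_\ell$ with eigenvalue $o(1)$. Let $J$ be an open interval containing $[1-e_1,1+e_1]$. On each side of $J$, the function $|g|$ is positive, convex and increasing towards $J$, and $y:=\varepsilon|g'/g|\ge c$. Moreover,*
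$$\|(1+r)g\|_{L^2((0,\infty)\setminus J)}\le\exp(-c/\varepsilon).\tag{2.4}$$
*If $\varepsilon\ell\to\sqrt{1-e^2}$ and $Q=V+(1-e^2)/r^2$, then, locally uniformly off $[1-e,1+e]$,*
$$y\to\sqrt Q,\qquad\varepsilon\log|g(r)|\to-\Big|\int_1^r\sqrt{Q_+}\Big|.\tag{2.5}$$
*The same statements hold with $W$ replaced by $0$.*

*Proof.* Write the equation as $\varepsilon^2g''=qg$, so that $q\ge c^2$ off $J$. There $g^2$ is convex and vanishes at $0$ and at $\infty$. Hence it is positive and increases towards $J$. The function $\varepsilon^2g'^2-c^2g^2$ has derivative $(q-c^2)(g^2)'$, so it also increases towards $J$ and is nonnegative. Thus $y\ge c$. Using this for a smaller interval gives (2.4).

For (2.5), apply the above outside any neighbourhood of $[1-e,1+e]$. With the derivative taken towards this interval, $\varepsilon y'=q-y^2$. Since $y>0$ and $q\to Q$ locally uniformly, comparison with constant coefficients gives $y\to\sqrt Q$.

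Given $\eta>0$, take a compact interval $J'$ slightly larger than $[1-e,1+e]$, on which $Q=Q_e\le\eta$. There $G=\varepsilon^2g'^2+(2\eta-Q)g^2$ satisfies
$$|G'|\le(3\sqrt\eta/\varepsilon+C_\eta)G .$$
Also $\int_{J'}G$ lies between two positive constants. Hence $|\varepsilon\log G|\le C\sqrt\eta+o(1)$ on $J'$. At the endpoints of $J'$, $G$ is comparable to $g^2$. Integrate $y$ from these endpoints and let $\eta\to0$. ∎

**Proposition 2.2 (The sublevels).** *Let $\varepsilon\ell\ge b_1$. Every eigenvalue $o(1)$ of $P_\ell$ is exponentially close to an eigenvalue of $P^0_\ell$. In $[\omega^0-\varepsilon,\omega^0+\varepsilon]$, the operator $P_\ell$ has no eigenvalue if $\ell\ge n$, and exactly one, $\omega^0+\delta_\ell$, if $\ell<n$.*

*The corresponding normalized eigenfunctions $g_\ell$ of $P_\ell$ and $f_\ell$ of $P^0_\ell$ can be chosen with $\|g_\ell-f_\ell\|\le\exp(-c/\varepsilon)$. Uniformly in $\ell$,*
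$$\varepsilon\log|\delta_\ell|=-2I(e_\ell)+o(1),\qquad 0<\frac{\delta_{\ell+1}}{\delta_\ell}\le1-c\quad(\ell\le n-2).\tag{2.6}$$

*Proof.* Take a cutoff supported in $(r_-,r_+)$ and equal to $1$ near $[1-e_1,1+e_1]$. By (2.4) and interior estimates, it turns an eigenfunction of either operator into an approximate eigenfunction of the other, with exponentially small error. It preserves orthogonality up to such an error. Since the levels of $P^0_\ell$ are simple and about $2\varepsilon$ apart, the spectral theorem gives everything except (2.6).

It suffices to prove (2.6) along sequences with $e_\ell\to e$. Choose points $t_-\in(r_-,1-e)$ and $t_+\in(1+e,r_+)$. By interpolation, $g_\ell-f_\ell$ is exponentially small pointwise. If $t_\pm$ are close enough to $1\pm e$, then (2.5) implies
$$g_\ell(t_\pm)/f_\ell(t_\pm)\to1 .\tag{2.7}$$
In particular $f_\ell g_\ell>0$ on $\operatorname{supp}W$. The identity $\delta_\ell\langle f_\ell,g_\ell\rangle=\int Wf_\ell g_\ell$ shows that $\delta_\ell$ has the sign of $W$ and that
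$$|\delta_\ell|=(1+o(1))\int|W||f_\ell g_\ell|.\tag{2.8}$$
By Lemma 2.1, the part of the integral beyond $r_\pm$ is at most $C|f_\ell g_\ell|(r_\pm)$. When $0<r_\pm<\infty$, there are points arbitrarily close to $r_\pm$ where $W\neq0$. So (2.5) gives the first formula in (2.6).

For the ratio, put $\lambda=\varepsilon(\ell+1)$, $A=\lambda/r-1/\lambda$ and $\nu=(\lambda^{-2}-(\varepsilon n)^{-2})^{1/2}$. The factorizations
$$P^0_\ell-\omega^0=(A+\varepsilon\partial_r)(A-\varepsilon\partial_r)-\nu^2,\qquad P^0_{\ell+1}-\omega^0=(A-\varepsilon\partial_r)(A+\varepsilon\partial_r)-\nu^2$$
give $(A+\varepsilon\partial_r)f_{\ell+1}=\pm\nu f_\ell$. Both $A$ and $f_{\ell+1}'/f_{\ell+1}$ are positive at $t_-$ and negative at $t_+$. Also $A^2-\nu^2\to Q_e>0$ at these points. Therefore
$$|f_{\ell+1}/f_\ell|\le\nu/|A|\le1-c\quad\text{at }t_\pm .$$
By (2.7), $|g_{\ell+1}/g_\ell|\le1-c$ there as well.

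We propagate these bounds. In the notation of Lemma 2.1, $q_{\ell+1}-q_\ell\ge-\exp(-c/\varepsilon)$. For $r\le t_-$, the Wronskian identity gives
$$\varepsilon(y_{\ell+1}-y_\ell)|g_\ell g_{\ell+1}|(r)=\int_0^r(q_{\ell+1}-q_\ell)|g_\ell g_{\ell+1}|\ge-C\varepsilon\exp(-c/\varepsilon)\,|g_\ell g_{\ell+1}|(r).$$
For $r\ge t_+$ the same holds with the integral over $(r,\infty)$. Hence $|g_{\ell+1}/g_\ell|\le1-c+o(1)$ on $(0,t_-]\cup[t_+,1/\varepsilon]$, and likewise for $f$. The region $r>1/\varepsilon$ contributes only $O(\exp(-c/\varepsilon^2))$ to (2.8). The second formula in (2.6) follows. ∎

### 2.2. Choice of the energy

The levels with $\varepsilon\ell<b_1$ may lie anywhere, so we only count them.

**Lemma 2.3.** *For each $\alpha>0$, the number of eigenvalues of $P_\ell$ within $\exp(-\alpha/\varepsilon)$ of $\omega^0$ is bounded, uniformly in $\ell<n$ and in small $\varepsilon$.*

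*Proof.* Let $g$ lie in the span of the corresponding eigenfunctions. Then $F=(P_\ell-\omega^0)g$ satisfies $\|F\|\le\exp(-\alpha/\varepsilon)\|g\|$.

Choose $R$ with $V\ge c$ on $[R,\infty)$, and put $r_0=c_0\varepsilon^2(\ell+\frac12)^2$ with $c_0$ small. The Dirichlet form of $P_\ell-\omega^0$ is bounded below by $c$ on $(R,\infty)$ and, by Hardy's inequality, on $(0,r_0)$. On $[r_0,R]$ its potential is $O(1/r)$, so $G=(\varepsilon^2g'^2+g^2/r)^{1/2}$ satisfies
$$|G'|\le\frac{C}{\varepsilon\sqrt r}\,G+\frac{|F|}\varepsilon .$$

Take $M$ points from $r_0$ to $R$, equally spaced in $\sqrt r$. If the span has dimension greater than $2M$, some $g\ne0$ has $g=g'=0$ at all of them. Gronwall's inequality between these points, and coercivity on the two outer intervals, give
$$\|g\|\le C\varepsilon^{-1}\exp\big(C/(M\varepsilon)\big)\|F\|,$$
with $C$ independent of $M$. For $M>C/\alpha$ and small $\varepsilon$ this is impossible. ∎

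**Proposition 2.4 (Nonresonant energies).** *Let $0<\alpha<\alpha'$. There is $\theta>0$ such that*
$$\operatorname{dist}(\omega^0+\mu,\operatorname{spec}P)\ge\theta\mu\tag{2.9}$$
*holds for some $\mu\in[\exp(-\alpha'n),\exp(-\alpha n)]$, in each of the following cases:*

*(i) $\varepsilon$ is any sufficiently small number and $n=\lfloor1/\varepsilon\rfloor$;*

*(ii) (R) holds, $n$ is large, and $\varepsilon=n^{-1}(1+\mu)^{-1/2}$, so that $\omega^0+\mu=0$.*

*Proof.* (i) The variable $\log\mu$ ranges over an interval of length $(\alpha'-\alpha)n$. By Proposition 2.2 and Lemma 2.3, only $O(n)$ distinct eigenvalues matter. Each excludes a set of length $O(\theta)$. Take $\theta$ small.

(ii) Each eigenvalue $\lambda$ of $P_\ell$ near $0$ is now a differentiable function of $\mu$, and
$$\lambda'=-(1+\mu)^{-1}\varepsilon^2\|\nabla\psi\|^2,$$
where $\psi$ is a corresponding normalized eigenfunction of $P$. By (R), we can choose $\zeta$ and $\Xi$ with $\zeta V+\Xi\cdot\nabla V\ge c$ everywhere. Then (2.2) and (2.3) give $\varepsilon^2\|\nabla\psi\|^2\ge c$. Together with (2.1), this yields $c\le-\lambda'\le Cn^2$.

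By the upper bound and Lemma 2.3, applied at $\mu=0$, only $O(n)$ branches matter. If $|\lambda(\mu_i)|\le\theta\mu_i$ at two points $\mu_1<\mu_2$, the lower bound gives $c(\mu_2-\mu_1)\le2\theta\mu_2$. So each branch again excludes a set of logarithmic length $O(\theta)$. ∎

## 3. Asymptotics of the Coulomb energy

In this section $W\equiv0$ is allowed. Let
$$\Omega=\{x: r_-<|x|<\min(r_+,2)\},$$
so that $V=-s^2$ in $\Omega$. A *quasimode* is a sequence of real functions $v\in H^2$, bounded in $L^2$, with $\|(P-\omega)v\|=O(\varepsilon^\infty)$ for some $\omega\to0$. It is *confined* if its $L^2$ norm outside some compact subset of $\Omega$ is $O(\varepsilon^\infty)$. We use two known facts.

The first is the estimate of Koch, Tataru and Zworski [7, Theorem 1]. In $\mathbb R^3$, a family bounded in $L^2$, compactly localized in phase space, and satisfying $\|(-\varepsilon^2\Delta+V)u\|=O(\varepsilon)$, with $V$ smooth and nonzero on its support, is $O(\varepsilon^{-1/4})$ in $L^4$. We apply it to a cutoff of a quasimode. Ellipticity gives the frequency localization, and a dilation removes $\omega$. Thus
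$$\|v\|_{L^4(\Omega')}\le C\varepsilon^{-1/4}\qquad\text{for }\Omega'\Subset\Omega.\tag{3.1}$$

The second is that, along a subsequence, $v$ has a semiclassical measure over $\Omega$. It is carried by $\{|\xi|=s(x)\}$ and is locally invariant under the Kepler flow [18, Chapter 5]. Its projection is the vague limit $\sigma_v$ of $v^2dx$ in $\Omega$. Disintegration along the orbits gives
$$\sigma_v=\int\kappa_\gamma\,dm_v(\gamma),\qquad\kappa_\gamma=\frac1{2\pi s}\mathcal H^1|_\gamma .\tag{3.2}$$
Here $\gamma$ ranges over the maximal unoriented arcs of trajectories in $\Omega$. They all meet the unit sphere, so $\kappa_\gamma(\Omega)\geq c$ and $m_v$ is finite. Distinct arcs have finite intersection. In particular, $\sigma_v(\gamma)=m_v\{\gamma\}$ when $\gamma$ is a full ellipse.

Put $\mathbf p=-i\varepsilon\nabla$ and $\mathbf L=x\times\mathbf p$. Suppose that $v$ contains only degrees $\ell$ with $\varepsilon\ell$ within $o(1)$ of a compact interval. Then $m_v$ is carried by arcs whose angular momentum lies in that interval. This follows by testing with powers of $\mathbf L^2-a$, for a suitable constant $a$, since $\mathbf L^2$ has symbol $|x\times\xi|^2$.

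We write $\mathcal M(\gamma)=\int\rho^2(2\pi s)^{-1}d\kappa_\gamma$ for any arc $\gamma$.

**Proposition 3.1 (Upper estimate).** *Let $v$ and $h$ be quasimodes. Assume that $v$ is confined, or that $\rho$ has compact support in $\Omega$. Then*
$$\limsup\Lambda^{-1}D(v^2,h^2)\le\sum_\gamma m_v\{\gamma\}\,m_h\{\gamma\}\,\mathcal M(\gamma).$$

*Proof.* If $v$ is confined, multiply $\rho$ by a cutoff equal to $1$ near the confining set. By (2.1), this changes $D(v^2,h^2)$ by $O(1)$, and it does not change the right-hand side. So we assume that $\rho$ has compact support in $\Omega$.

The kernel $|x|^{-1}\mathbf 1_{|x|\le\sqrt\varepsilon}$ has integral $2\pi\varepsilon$. By Young's inequality and (3.1), the pairs with $|x-y|\le\sqrt\varepsilon$ contribute $O(1)$.

At larger distances we use a monotonicity formula, modelled on the one for stationary varifolds [2]. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[1+\eta,\infty)$. Fix a small $R$. For $x\in\operatorname{supp}\rho$ and $\sqrt\varepsilon\le r\le R$, set
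$$\chi_r(y)=\chi(|y-x|/r),\qquad E(r)=\varepsilon^2\int\chi_r|\nabla v|^2 .$$
Identity (2.2) gives
$$E(r)=\int\chi_r(s^2+\omega)v^2+O(\varepsilon^2r^{-2}).\tag{3.3}$$
Take $\Xi(y)=\chi_r(y)\,(y-x)$ in (2.3). Since $\chi'\le0$, the left-hand side is at least $E-rE'$. By (3.3), the right-hand side is at most $CrE+C\varepsilon^2r^{-2}$. Hence
$$(E/r)'\ge-CE/r-C\varepsilon^2r^{-4}.$$
Integrate from $r$ to $R$, note that $\varepsilon^2r^{-3}\le\sqrt\varepsilon$, and use (3.3) again. Uniformly in $x$ and $r$, we obtain
$$\frac1r\int_{B_r(x)}v^2\le\frac{1+CR}R\int\chi_Rv^2+o(1).$$

Now write $|x-y|^{-1}=\int_{|x-y|}^\infty r^{-2}dr$ and use $\int_{\sqrt\varepsilon}^Rdr/r=\Lambda/2+O(1)$. This gives
$$\frac1\Lambda\int_{|x-y|>\sqrt\varepsilon}\frac{\rho(y)v(y)^2}{|x-y|}\,dy\le\frac{1+CR}{2R}\Big(\sup_{B_R(x)}\rho\Big)\int\chi_R\,d\sigma_v+o(1),$$
uniformly in $x$. Integrate against $\rho h^2$ and let $\varepsilon\to0$.

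Since $\kappa_\gamma(B_R(x))\le CR$, formula (3.2) and dominated convergence give
$$\lim_{R\to0}\frac{\sigma_v(B_R(x))}{2R}=\frac{m_v\{\gamma:x\in\gamma\}}{2\pi s(x)},$$
and the quotients are uniformly bounded. Letting $R\to0$ and then $\eta\to0$, we find
$$\limsup\Lambda^{-1}D(v^2,h^2)\le\iint\Big(\int_{\gamma}\frac{\rho^2}{2\pi s}\,d\kappa_{\gamma'}\Big)dm_v(\gamma)\,dm_h(\gamma').$$
The inner integral vanishes unless $\gamma=\gamma'$. ∎

**Lemma 3.2.** *If a quasimode has the form $h(x)=g(|x|)Y(x/|x|)$, then $m_h\{\gamma\}=0$ for every noncircular ellipse $\gamma\subset\Omega$.*

*Proof.* In polar coordinates, $\sigma_h$ is a product measure. By (3.2), its radial factor has no atom except possibly at $r=1$. Each ray from the origin meets $\gamma$ at most once. Fubini's theorem gives $\sigma_h(\gamma\setminus\{|x|=1\})=0$, and this number equals $m_h\{\gamma\}$. ∎

The upper estimate is attained by the elliptic states of [6, 12].

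**Proposition 3.3 (Lower estimate).** *Let $\Gamma\subset\Omega$ be a Kepler ellipse of eccentricity $e$, and let $\varepsilon n=1+O(\varepsilon)$.*

*(i) There is a real normalized $v\in\ker(P^0-\omega^0)$ with $\|(\mathbf L^2-1+e^2)v\|\le C\sqrt\varepsilon$ and*
$$\int\min\{1,\operatorname{dist}(x,\Gamma)^2\}\,v^2\le C\varepsilon.\tag{3.4}$$

*(ii) Every normalized quasimode satisfying (3.4) has $\liminf\Lambda^{-1}D(v^2,v^2)\ge\mathcal M(e)$.*

*Proof.* (i) Put $b=\sqrt{1-e^2}$. After a rotation, $\Gamma$ is the transversal intersection of the surfaces $x_3=0$ and $|x|+ex_1=b^2$.

Let $\mathbf A=\mathbf p\times\mathbf L-i\varepsilon\mathbf p-x/|x|$ be the Runge–Lenz operator. By Pauli's theorem [13], the operators
$$\mathbf J^\pm=(\mathbf L\pm\varepsilon n\mathbf A)/(2\varepsilon)$$
act on the complex eigenspace as two commuting spins $j=(n-1)/2$. Let $\Psi$ be a unit vector of highest weight for $\mathbf J^\pm$ in the directions $\mathbf n^\pm=(\pm e,0,b)$. Then
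$$\|(\mathbf J^\pm-j\mathbf n^\pm)\Psi\|^2=j(j+1)-j^2=j .$$
Consequently
$$\|(\mathbf L-(0,0,b))\Psi\|+\|(\mathbf A-(e,0,0))\Psi\|+\|(\mathbf L^2-b^2)\Psi\|\le C\sqrt\varepsilon,$$
where the last term uses that $\mathbf L$ is bounded on the eigenspace.

We have $x\cdot\mathbf L=0$ and $x\cdot\mathbf A=\mathbf L^2-|x|-i\varepsilon x\cdot\mathbf p$. The virial theorem gives $\|\mathbf p\Psi\|\le C$. Hence $x_3\Psi$ and $(|x|+ex_1-b^2)\Psi$ are $O(\sqrt\varepsilon)$ in $L^2(B_3)$. Outside $B_3$, $\Psi$ is exponentially small, by the argument for (2.4). So $|\Psi|$ satisfies (3.4). Normalize the larger of $\operatorname{Re}\Psi$ and $\operatorname{Im}\Psi$.

(ii) By (3.2) and (3.4), $\sigma_v=\kappa_\Gamma$. Put $d=\Lambda\sqrt\varepsilon$. The mass of $v^2$ at distance greater than $d$ from $\Gamma$ tends to zero. Project the rest of $\rho v^2dx$ to the nearest points of $\Gamma$. This gives measures $\nu_\varepsilon\to\rho\kappa_\Gamma$ on $\Gamma$, which we identify with $\mathbb R/|\Gamma|\mathbb Z$ by arclength.

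Let $k(t)=\big((|t|+2d)^{-1}-1\big)_+$. Its support is shorter than $|\Gamma|$. It is even, and convex on $(0,\infty)$, so $\hat k\ge0$ by Pólya's criterion. For each fixed $\xi$, $\hat k(\xi)=(1+o(1))\Lambda$. Two points within $d$ of $\Gamma$ with projections $t,t'$ are at distance at most $|t-t'|+2d$. Thus
$$D(v^2,v^2)\ge\iint k(t-t')\,d\nu_\varepsilon\,d\nu_\varepsilon=\frac1{|\Gamma|}\sum_{\xi\in2\pi\mathbb Z/|\Gamma|}\hat k(\xi)|\hat\nu_\varepsilon(\xi)|^2 .$$
Fatou's lemma and Parseval's identity give
$$\liminf\Lambda^{-1}D(v^2,v^2)\ge\int_\Gamma\Big(\frac\rho{2\pi s}\Big)^2d\mathcal H^1=\mathcal M(e).\qquad∎$$

## 4. Solution of the nonlinear problem

Theorem 2 will follow from the next statement.

**Proposition 4.1.** *Let $e_0\in(0,\bar e)$ and suppose that $\mathcal M_0:=\max_{[0,e_0]}\mathcal M>0$. Consider a sequence $(\varepsilon,n,\mu)$ such that*
$$\varepsilon\to0,\qquad\varepsilon n=1+O(\varepsilon),\qquad\varepsilon\log\mu\to-2I(e_0),$$
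*and (2.9) holds with a fixed $\theta$. Along a subsequence, (1.1) has solutions $u$ with $\omega=\omega^0+\mu$ and*
$$\|u\|^2\sim\frac{4\pi\mu}{\mathcal M_0\Lambda},\qquad D(u^2,u^2)\sim\mathcal M_0\Lambda\|u\|^4 .$$
*They concentrate on a Kepler ellipse whose eccentricity maximizes $\mathcal M$ on $[0,e_0]$.*

### 4.1. Reduction to a spectral window

Put
$$T=\frac{P-\omega^0}\mu,\qquad u=\Big(\frac{4\pi\mu}\Lambda\Big)^{1/2}U,\qquad N(U)=\Lambda^{-1}\rho U\,\big(|x|^{-1}*\rho U^2\big).$$
The system becomes
$$(1-T)U=N(U)-\tau K|U|^{p-1}U,\qquad\tau=\mu^{-1}(4\pi\mu/\Lambda)^{(p-1)/2}.\tag{4.1}$$
Because $p>3$, we have $\tau=O(\varepsilon^\infty)$.

Let $Z$ be the real spectral subspace on which $|T|\le\exp(\varepsilon^{-1/2})$. It has finite dimension, and bounded sequences in $Z$ are quasimodes.

**Lemma 4.2.** *On any ball of fixed radius in $Z$, there are a $C^1$ map $\zeta$ with values in $Z^\perp\cap H^2$, of size $O(\varepsilon^\infty)$, and a function*
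$$F(z)=\frac12\langle(1-T)z,z\rangle-\frac1{4\Lambda}D(z^2,z^2)+O_{C^2}(\varepsilon^\infty),$$
*such that $z+\zeta(z)$ solves (4.1) whenever $F'(z)=0$.*

*Proof.* We have $P(1-T)^{-1}=(\omega^0+\mu)(1-T)^{-1}-\mu$. By (2.1), the operator $(1-T)^{-1}:Z^\perp\to H^2$ has norm $O(\varepsilon^\infty)$, and $\|z\|_{H^2}\le C\varepsilon^{-4}\|z\|$ on $Z$.

The right-hand side of (4.1) is a $C^1$ map from $H^2$ to $L^2$. The map and its derivative grow polynomially. The contraction principle therefore solves the $Z^\perp$ component of (4.1), with $\zeta=O(\varepsilon^\infty)$ in $C^1$. Let $F(z)$ be the value at $U=z+\zeta(z)$ of the action
$$\frac12\langle(1-T)U,U\rangle-\frac1{4\Lambda}D(U^2,U^2)+\frac\tau{p+1}\int K|U|^{p+1}.$$
Then $F'(z)=0$ is the $Z$ component of (4.1), and the expansion follows. ∎

### 4.2. Elimination of the more eccentric states

Fix $e_1\in(e_0,\bar e)$. Write $Z=Z_0\oplus Z_1$, where $Z_0$ contains the degrees with $\varepsilon\ell<b_1$ and $Z_1$ those with $\varepsilon\ell\ge b_1$. By (2.6), the degrees in $Z_1$ satisfy $e_\ell\le e_0+o(1)$. This has two consequences.

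- The degrees in $Z_1$ exceed those in $Z_0$ by at least $c/\varepsilon$.
- By (2.4), a normalized sequence $v\in Z_1$ is confined, and $m_v$ is a probability measure on the ellipses of eccentricity at most $e_0$.

For $0<\beta<1/2$, let $X\subset Z_1$ be the spectral subspace on which $|T|\le\beta$, and let $Y$ be its orthogonal complement in $Z$. On $Z$ we also use the norm
$$\|h\|_*^2=\langle|1-T|h,h\rangle .$$
By (2.9), $\|h\|_*^2\ge\theta\|h\|^2$.

**Lemma 4.3.** *One can choose $\beta=\beta_\varepsilon\to0$, with $\beta\ge\varepsilon$, so that for all $v\in Z_1$, $k\in Z_0$, $h\in Z$ and $w\in Y$:*

*(a) $D(v^2,h^2)\le C\Lambda\|v\|^2\|h\|^2$ and $D(k^2,h^2)\le C\varepsilon^{-2}\|k\|^2\|h\|^2$;*

*(b) $D(v^2,w^2)\le o(\Lambda)\|v\|^2\|w\|_*^2$;*

*(c) $|D(v^2,vk)|\le C\varepsilon\|v\|^3\|k\|$.*

*Proof.* (a) The first bound is Proposition 3.1, applied to arbitrary normalized sequences. The second follows from (2.1).

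(b) First fix $\beta$, and take sequences with $\|v\|=\|w\|_*=1$. For a large $A$, write $w=w_0+w_1+w_2$. Here $w_0\in Z_0$, while $w_1,w_2\in Z_1$ correspond to $\beta<|T|\le A$ and to $|T|>A$.

The measure $m_{w_0}$ is carried by arcs of eccentricity at least $e_1$. It has no atom in common with $m_v$, so $D(v^2,w_0^2)=o(\Lambda)$ by Proposition 3.1.

By (2.6), $w_1$ involves a bounded number of degrees, and all of them satisfy $e_\ell\to e_0>0$. Each component has the form in Lemma 3.2, so its measure has no atoms. Hence $D(v^2,w_1^2)=o(\Lambda)$.

Finally $\|w_2\|^2\le1/(A-1)$, so $D(v^2,w_2^2)\le C\Lambda/A$. Letting $A\to\infty$ proves (b) for fixed $\beta$. It remains true if $\beta\to0$ slowly enough.

(c) Since $\rho$ is radial, $f=\rho vk$ contains only spherical harmonics of degree at least $c/\varepsilon$. The same is true of $\varphi=(-\Delta)^{-1}f$. Hence
$$c\varepsilon^{-2}\big\|\varphi/|x|\big\|^2\le\|\nabla\varphi\|^2\le\big\||x|f\big\|\,\big\|\varphi/|x|\big\| .$$
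It follows that
$$|D(v^2,vk)|\le C\varepsilon^2\big\||x|v^2\big\|\,\big\||x|vk\big\| .$$
For normalized $v$ and $k$, both norms on the right are $O(\varepsilon^{-1/2})$. On the shell $1-e_1\le|x|\le1+e_1$ this is (3.1). Outside it, $|x|v$ is exponentially small in $L^2$ by (2.4), while $v$ and $k$ are $O(\varepsilon^{-4})$ in $L^\infty$ by (2.1). ∎

The loss of $\varepsilon^{-2}$ in (a) allows for states that reach the nucleus. Estimate (c) compensates for it in the next lemma.

**Lemma 4.4.** *On any ball of fixed radius in $X$, there is a $C^1$ map $v\mapsto w(v)\in Y$ with $\partial_YF(v+w(v))=0$ and*
$$\|w(v)\|_*=o(1),\qquad D(w(v)^2,h^2)\le o(\Lambda)\|h\|^2\quad(h\in Z).\tag{4.2}$$
*Moreover,*
$$G(v):=F(v+w(v))=\frac12\|v\|^2-\frac1{4\Lambda}D(v^2,v^2)+o_{C^2}(1).\tag{4.3}$$

*Proof.* Let $w_0$ denote the $Z_0$ component of $w$, and consider the convex set
$$\mathcal B=\{w\in Y:\ \|w\|_*\le1,\ \|w_0\|_*\le\varepsilon\}.$$
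For $w\in\mathcal B$, put $z=v+w$ and $q_z(h)=\Lambda^{-1}D(z^2,h^2)$. Since $z-w_0$ is bounded in $Z_1$, Lemma 4.3(a) and (b) give
$$q_z(h)\le C\|h\|^2\quad(h\in Z),\qquad q_z(h)\le o(1)\|h\|_*^2\quad(h\in Y).\tag{4.4}$$
The Cauchy–Schwarz inequality gives
$$|D(h_1h_2,h_3h_4)|^2\le D(h_1^2,h_3^2)\,D(h_2^2,h_4^2).\tag{4.5}$$
In particular,
$$|\langle N(z),h\rangle|^2\le q_z(z)q_z(h),\qquad|\langle N'(z)h,k\rangle|^2\le9q_z(h)q_z(k).\tag{4.6}$$

Let $\Pi_Y$ be the orthogonal projection onto $Y$. The equation $\partial_YF=0$ reads
$$w=\Phi(w):=(1-T)^{-1}\Pi_Y\big[N(v+w)+O_{C^1}(\varepsilon^\infty)\big].$$
By (4.4) and (4.6), both $\Phi$ and its derivative are $o(1)$ on $\mathcal B$ in the norm $\|\cdot\|_*$. For $k\in Z_0$, Lemma 4.3(c) and the bound on $N'$ give
$$|\langle N(z),k\rangle|\le|\langle N(z-w_0),k\rangle|+o(1)\|w_0\|_*\|k\|_*\le\big(C\varepsilon/\Lambda+o(\varepsilon)\big)\|k\|_* .$$
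So the $Z_0$ component of $\Phi(w)$ is $o(\varepsilon)$. Thus $\Phi$ is a contraction of $\mathcal B$ into its interior. Its fixed point is $C^1$ in $v$, and Lemma 4.3(a) gives (4.2).

For $h\in X$ and $k\in Y$, (4.4) and (4.6) give $|\langle N'(z)h,k\rangle|\le o(1)\|h\|\|k\|_*$. Therefore $\|w'(v)h\|_*\le o(1)\|h\|$.

For $h\in X$ we have $G'(v)h=F'(v+w(v))h$. Expand $G$, $G'$ and $G''$ using Lemma 4.2. The terms containing $w'$ are $o(1)$ by the last two bounds. Those containing $w$ are $o(1)$ by (4.2), (4.4) and (4.5). Since $|T|\le\beta\to0$ on $X$, we obtain (4.3). ∎

### 4.3. The reduced problem

For $v$ in the unit sphere $S$ of $X$, put $d(v)=\Lambda^{-1}D(v^2,v^2)$.

**Lemma 4.5.** *We have $\max_Sd\to\mathcal M_0$. If $v\in S$ and $d(v)\to\mathcal M_0$, then a subsequence concentrates on a Kepler ellipse whose eccentricity maximizes $\mathcal M$ on $[0,e_0]$.*

*Proof.* For any sequence $v\in S$, Proposition 3.1 gives
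$$\limsup d(v)\le\sum_\gamma m_v\{\gamma\}^2\mathcal M(\gamma)\le\mathcal M_0 .$$
Since $m_v$ is a probability measure, equality forces it to be a Dirac mass at an ellipse with $\mathcal M(\gamma)=\mathcal M_0$.

For the lower bound, fix $e<e_0$ and take the function of Proposition 3.3(i). Its part with $e_\ell>(e+e_0)/2$ has norm $O(\sqrt\varepsilon)$. Remove this part, replace each remaining $f_\ell$ by $g_\ell$, and normalize. The result still satisfies (3.4). It belongs to $X$, because $\delta_\ell/\mu$ is exponentially small for the remaining degrees. Proposition 3.3(ii) gives $\liminf\max_Sd\ge\mathcal M(e)$. Take the supremum over $e<e_0$. ∎

*Proof of Proposition 4.1.* Let
$$S'=\{v\in S:d(v)\ge\mathcal M_0/2\},\qquad J=\big[\tfrac12\mathcal M_0^{-1/2},\,2\mathcal M_0^{-1/2}\big].$$
By (4.3), uniformly for $v\in S'$,
$$t^{-1}\partial_tG(tv)=1-t^2d(v)+o_{C^1(J)}(1).$$
So $t\mapsto G(tv)$ has a unique critical point $t(v)$ in $J$. It depends on $v$ in a $C^1$ way, and
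$$t(v)=d(v)^{-1/2}+o(1),\qquad G(t(v)v)=\frac1{4d(v)}+o(1).$$

Let $v$ minimize $G(t(v)v)$ on the compact set $S'$. By Lemma 4.5, $d(v)\to\mathcal M_0$, so $v$ is interior to $S'$. Both the tangential and the radial derivatives of $G$ then vanish at $t(v)v$. Lemmas 4.4 and 4.2 give a solution $U$ of (4.1).

By (4.2) and (4.5), $U=t(v)v+o_{L^2}(1)$ and $\Lambda^{-1}D(U^2,U^2)\to1/\mathcal M_0$. Also $\|U\|^2\to1/\mathcal M_0$. Lemma 4.5 gives the concentration. ∎

*Proof of Theorem 2.* For a solution $u$, define its *error* as the sum of the absolute deviations in the two limits (1.2) and the Lévy–Prokhorov distance from $u^2dx/\|u\|^2$ to $\kappa_\Gamma$. Recall that $4\pi\int|\nabla\phi|^2=D(u^2,u^2)$.

Fix a small $\eta>0$, and apply Proposition 2.4(i) with $\alpha=2I(e_*+\eta)$ and $\alpha'=2I(e_*-\eta)$. Every sequence $\varepsilon\to0$ then has a subsequence to which Proposition 4.1 applies, with $|e_0-e_*|\le\eta$ and $|\omega|\le3\varepsilon$.

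As $\eta\to0$, all maximum points of $\mathcal M$ on $[0,e_0]$ tend to $e_*$, by continuity and the hypothesis on $e_*$. The system is invariant under rotations, so we may align the limiting ellipse with $\Gamma$. The upper limit of the errors is then bounded by a quantity that tends to zero with $\eta$.

Since the sequence and $\eta$ were arbitrary, the infimum of the error over all solutions with $|\omega|\le3\varepsilon$ tends to zero with $\varepsilon$. This proves the first assertion. Under (R), use Proposition 2.4(ii) in the same way, taking for each $n$ the infimum over solutions with $\omega=0$ and $|n\varepsilon-1|\le1/n$. ∎

*Proof of Theorem 1.* The eccentricity $e$ of $\Gamma$ is admissible and $\mathcal M$ is strictly increasing, so Theorem 2 gives the solutions.

Now let $h$ be normalized eigenfunctions of $P$ with eigenvalues tending to $0$. By treating real and imaginary parts separately, we may take them real. Fix $e_1\in(e,\bar e)$ and split $h=h_0+h_1$, according to $\varepsilon\ell<b_1$ or $\varepsilon\ell\ge b_1$.

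The measure $m_{h_0}$ is carried by arcs of eccentricity at least $e_1$, so $\sigma_{h_0}(\Gamma)=0$. If $h_1\ne0$, the eigenvalue is exponentially close to a hydrogen level. The shifts $\delta_\ell$ of that level are distinct by (2.6), so $h_1$ involves a single degree. Lemma 3.2 gives $\sigma_{h_1}(\Gamma)=0$. Hence $\sigma_h(\Gamma)=0$. ∎

## 5. Remarks and further results

### 5.1. The point nucleus

When $W\equiv0$ there is no splitting, but the weight $\rho$ can select the ellipse. The solutions then have polynomial size.

**Theorem 3.** *Let $V=1-2/|x|$, let $p$ and $K$ be as in §1.2, and let $\rho\ge0$ be radial and continuous, with compact support in $\{0<|x|<2\}$. Suppose that $0<a<a'<1$ and*
$$\mathcal M_0:=\max_{[a,a']}\mathcal M>\max\{\mathcal M(a),\mathcal M(a')\}.$$
*Fix a sufficiently large $k$. For every small $\varepsilon$, system (1.1) has a solution with $\omega=O(\varepsilon)$ and $\|u_\varepsilon\|^2\sim4\pi\varepsilon^k/(\mathcal M_0\Lambda)$. One has $\omega=0$ when $\varepsilon=n^{-1}(1+n^{-k})^{-1/2}$.*

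*Every sequence $\varepsilon\to0$ has a subsequence along which $u_\varepsilon$ concentrates on a Kepler ellipse whose eccentricity maximizes $\mathcal M$ on $[a,a']$.*

*Proof.* Take $n=\lfloor1/\varepsilon\rfloor$, $\mu=n^{-k}$, and let $Z=X$ be the real space $\ker(P^0-\omega^0)$. Then $T=0$ on $Z$ and $|T|\ge\varepsilon/\mu$ on $Z^\perp$. For large $k$, the proof of Lemma 4.2 works with errors $O(\varepsilon)$. Thus $G=F$ satisfies (4.3).

Let $\Pi$ be the projection onto the degrees with $e_\ell\notin[a,a']$. For a small fixed $\eta$, put
$$S'=\{v\in S:\ d(v)\ge\mathcal M_0/2,\ \|\Pi v\|\le\eta\}.$$
By Proposition 3.3, $\liminf\max_{S'}d\ge\mathcal M_0$.

For a sequence $v\in S'$, let $1-t$ be the $m_v$-measure of the ellipses with eccentricity in $[a,a']$. The sequence $v-\Pi v$ is confined by Lemma 2.1, and its measure is carried by those ellipses. Its semiclassical measure differs from that of $v$ by at most $2\eta$ in total variation. Hence $0\le t\le3\eta$.

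The remaining arcs are ellipses or radial segments, and $\kappa_\gamma$ has mass $1$ or $1/2$ on them. Their total $m_v$-measure is therefore at most $2t$. Since $\mathcal M(\gamma)$ is bounded, Proposition 3.1 gives
$$\limsup d(v)\le\mathcal M_0(1-t)^2+Ct^2 .$$
For small $\eta$, the right-hand side is less than $\mathcal M_0$ unless $t=0$. So $\max_{S'}d\to\mathcal M_0$. As in Lemma 4.5, if $d(v)\to\mathcal M_0$, then $m_v$ is a Dirac mass at a maximizing ellipse $\Gamma$.

The eccentricity of $\Gamma$ lies in $(a,a')$, so $\sigma_{\Pi v}(\Gamma)=0$. Since $v$ concentrates on $\Gamma$, it follows that $\|\Pi v\|^2=\langle\Pi v,v\rangle\to0$. The minimizer of $G(t(v)v)$ on $S'$ is therefore an interior point, and the proof ends as for Proposition 4.1. ∎

Every interval $[a,a']\subset(0,1)$ occurs for some smooth weight. Fix $e\in(a,a')$, and let $\rho$ be a bump of height $1$ and small width $\delta$, centred at $r=1+e$. Then $\mathcal M(a)=0$, $\mathcal M(e)\ge c\sqrt\delta$ and $\mathcal M(a')\le C\delta$.

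### 5.2. Concentration in phase space

After normalization, our solutions differ from quasimodes by $o(1)$ in $L^2$. Their semiclassical measure is therefore invariant and projects onto $\kappa_\Gamma$. Because the solutions are real, this measure is even in the momentum. It is thus the mean of the two invariant probability measures given by the two directions of Keplerian motion on $\Gamma$.

### 5.3. Attractive coupling

The three theorems also hold for the gravitational sign, $\Delta\phi=\rho u^2$. Take $\omega=\omega^0-\mu$ and replace $T$ by $-T$. The proof of Proposition 2.4 is symmetric in this change, and Section 4 does not use the sign of $\delta_\ell$ or of $K$. For $\omega=0$, replace $1+\mu$ by $1-\mu$ in the formulas for $\varepsilon$.

### 5.4. Cases left open

Two parts of the question in [4] are not settled here. The first is the point nucleus with $\rho\equiv1$, where there is no splitting and $\mathcal M$ has no interior maximum. The second is the purely local equation, $\rho\equiv0$. There the leading energy depends on the transverse profile of the wave, and we have no explicit substitute for $\mathcal M$.
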